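\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\newcommand{\R}{\mathbb{R}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\fm}{\mathfrak m}
\newcommand{\dirac}{\boldsymbol\delta}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\tr}{\pitchfork}

\begin{document}

\title[BV solutions without the Kawashima condition]{BV solutions to hyperbolic systems of balance laws without the Kawashima condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct global BV solutions for a general $n\times n$ system of hyperbolic balance laws with a dissipative entropy, allowing any number of characteristic fields to be undamped. The undamped fields may be genuinely nonlinear or linearly degenerate. In place of the Kawashima condition it is enough that the undamped directions have constant dimension along the equilibrium manifold and that the equilibrium system be strictly hyperbolic. The initial data need only have small total variation and small $L^2$ norm, with no condition on their mass and no spatial weight. The total variation of the solution stays small for all time, and its damped part decays. In particular, the equations of gas dynamics in thermal nonequilibrium have global entropy solutions with shocks and contact discontinuities.
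\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the Cauchy problem for a system of $n$ hyperbolic balance laws,
\begin{equation}\label{sys}
U_t+F(U)_x+G(U)=0,\qquad U=\begin{pmatrix}V\\ W\end{pmatrix},\quad G=\begin{pmatrix}0\\ g\end{pmatrix},
\end{equation}
with initial data
\begin{equation}\label{data}
U(x,0)=U_0(x),\qquad \lim_{x\to\pm\infty}U_0(x)=0.
\end{equation}
Here $V\in\R^k$, $W\in\R^{n-k}$, and $F$ and $g$ are $C^\infty$ near the origin, which is an equilibrium state.

A basic example is the flow of a gas in thermal nonequilibrium \cite{Zeng}. In Lagrangian coordinates it is governed by
\begin{equation}\label{gas}
\begin{cases}
v_t-u_x=0,\\
u_t+p_x=0,\\
(e_1+q+\frac12u^2)_t+(pu)_x=0,\\
q_t=(Q(T_1)-q)/\tau_r,
\end{cases}
\end{equation}
where $v$ is the specific volume, $u$ the velocity, $q$ the vibrational energy and $e_1$ the rest of the internal energy. The pressure $p$ and the two temperatures are obtained from entropies $s_1(v,e_1)$ and $s_2(q)$ through $T_1ds_1=de_1+p\,dv$ and $T_2ds_2=dq$. The value of $q$ at which $T_2=T_1$ is $Q(T_1)$, and the relaxation time $\tau_r$ is a smooth positive function of the state.

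Relaxation damps the sound waves of \eqref{gas}. However, a jump between two equilibrium states with the same $p$ and $u$ is a stationary solution. Thus \eqref{gas} violates the Kawashima condition \cite{SK}:
\begin{equation}\label{K}
\text{no eigenvector of $DF(0)$ lies in the kernel of $DG(0)$.}
\end{equation}

Global solutions of small total variation were constructed by Glimm \cite{Glimm} for $G=0$, and by Dafermos and Hsiao \cite{DH} for diagonally dominant sources; see also \cite{AG}. Relaxation systems lie between these two cases, and for them the general theory is due to Dafermos \cite{D06,D13,D15}. It applies to strictly hyperbolic systems with a dissipative entropy that satisfy \eqref{K}. The quantities $TV\,U_0$ and $\int(1+x^2)|U_0|^2dx$ must be small, and
\begin{equation}\label{mass}
\int_{-\infty}^\infty V_0(x)\,dx=0.
\end{equation}
The restriction \eqref{mass} has been removed for particular $2\times2$ systems. These include the damped $p$-system \cite{D95} and the chemotaxis model
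\begin{equation}\label{chemo}
v_t+u_x=0,\qquad u_t+(uv)_x=u(1-u),
\end{equation}
treated by Chen and Zeng \cite{CZ}, who raise the problem of removing it for general systems. Both of these examples satisfy \eqref{K}.

Condition \eqref{K} also underlies the theory of smooth solutions \cite{HN,Yong,BHN}. When it fails, global smooth solutions are known for \eqref{gas} \cite{Zeng}, and for classes of systems whose undamped fields are linearly degenerate, at least in a weak sense \cite{MN,QW}. If an undamped field is genuinely nonlinear, shocks may form from arbitrarily small smooth data, so weak solutions cannot be avoided. We are not aware of a general global existence theorem for weak solutions of relaxation systems violating \eqref{K}, nor of one for \eqref{gas}.

Our aim is to show that BV solutions exist globally without \eqref{mass} and without \eqref{K}. We make the following hypotheses in a neighborhood of the origin. The first three are customary.

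\begin{itemize}
\item[(H1)] $g(0)=0$ and $g_W(0)$ is invertible. Hence the equilibrium manifold $\cE=\{g=0\}$ is a graph over $V$. We write $U_e(V)$ for its point with first component $V$.
\item[(H2)] There is a smooth entropy pair $(\eta,\psi)$, $D\psi=D\eta\,DF$, with $\eta(0)=0$, $D\eta(0)=0$, $D^2\eta(0)>0$, and $D\eta\,G\ge c|G|^2$ for some $c>0$.
\item[(H3)] The eigenvalues $\lambda_1<\dots<\lambda_J$ of $DF$ have constant multiplicities. Each simple one is genuinely nonlinear or linearly degenerate.
\end{itemize}
Let $E_j(U)$ be the eigenspace of $\lambda_j(U)$. For $U\in\cE$ the \emph{undamped directions} of the $j$-th family form the space
\[
N_j(U)=E_j(U)\cap\ker DG(U).
\]
The \emph{equilibrium system} consists of the first $k$ equations of \eqref{sys} with $U=U_e(V)$. Let $A^*$ be the Jacobian of its flux at $V=0$, regarded as an operator on the tangent space of $\cE$.
\begin{itemize}
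\item[(H4)] The dimension of each $N_j(U)$ is constant on $\cE$.
\item[(H5)] The equilibrium system is strictly hyperbolic or, more generally, every eigenspace of $A^*$ of dimension greater than one is one of the spaces $N_j(0)$.
\end{itemize}
Condition \eqref{K} is the case of (H4) in which every $N_j$ is trivial. At the other extreme, $k=n$, every direction is undamped, as in Glimm's theorem.

A weak solution $U\in C([0,\infty);L^1_{loc})$ is \emph{admissible} if $\eta(U)_t+\psi(U)_x+D\eta(U)G(U)\le0$. We call a smooth function $\phi(U)$ a \emph{damped variable} if $\phi(0)=0$ and $D\phi(U)$ vanishes on $N_j(U)$ for all $j$ and all $U\in\cE$. For instance, $g$ is a damped variable, and under \eqref{K} so is $U$ itself.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H5)}. There are positive constants $\delta_0$ and $C$ such that if
\begin{equation}\label{small}
\delta=TV\,U_0+\|U_0\|_{L^2}\le\delta_0,
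\end{equation}
then \eqref{sys}--\eqref{data} has an admissible BV solution on $(-\infty,\infty)\times[0,\infty)$, and
\begin{equation}\label{main1}
TV\,U(\cdot,t)+\|U(\cdot,t)\|_{L^2}\le C\delta,\qquad 0\le t<\infty.
\end{equation}
For every damped variable $\phi$,
\begin{equation}\label{main2}
\int_0^\infty\|\phi(U(\cdot,t))\|_{L^\infty}^4\,dt\le C_\phi\,\delta^4,
\end{equation}
and $\phi(U(\cdot,t))\to0$ in $L^r$ as $t\to\infty$, for $2<r<\infty$.
\end{theorem}

\begin{corollary}\label{cor}
Consider \eqref{gas} near a state with $T_1=T_2>0$, velocity $0$ and pressure $\bar p$. Assume that at this state $s_1$ and $s_2$ have negative definite Hessians, $(\partial p/\partial e_1)_v\ne0$ and $(\partial^2p/\partial v^2)_{s_1}\ne0$. Then every perturbation that is small in $BV\cap L^2$ gives rise to a global admissible solution of uniformly small total variation. The quantities $u$, $p-\bar p$ and $T_1-T_2$ decay as in Theorem \ref{main}.
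\end{corollary}

The exponent in \eqref{main2} corresponds to the rate $t^{-1/4}$ for the heat equation with $L^2$ data. The total variation need not decay, as the stationary solutions of \eqref{gas} show. The theorem applies to \eqref{chemo} near $(v,u)=(0,1)$, where it gives existence without the weight and the pointwise decay assumed in \cite{CZ}. It also applies to
\[
\begin{cases}
\partial_tV_1+(2V_1+\frac12V_1^2+\frac12W^2)_x=0,\\
\partial_tV_2+(W+\frac12V_2^2)_x=0,\\
\partial_tW+(V_2+V_1W)_x=-W,
\end{cases}
\qquad \eta=\tfrac12|U|^2,
\]
whose fastest field is undamped and genuinely nonlinear.

Hypothesis (H5) is a nonresonance condition. It is not needed in Dafermos' theorem, and it excludes the non-isentropic Euler equations with friction. We do not claim that (H4) or (H5) is necessary. We also do not discuss uniqueness, which is a question local in time; see \cite{AG} for strictly hyperbolic systems.

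Our approach differs from that of \cite{D06,D13,CZ}. There the dissipation is redistributed so that every wave is damped, and an error that is merely bounded in time does no harm. An undamped family accumulates all errors, so they have to be integrable over the whole half-plane. We split the strength of each wave into a damped part $y$ and an undamped part $z$. By (H2) and (H4), the source couples them only through products of $y$ or $g$ with a wave strength, and through cubes of shock strengths. The entropy inequality pays for the cubes. To control the products we prove that local averages of $|y|$ and $|g|$ are square integrable in $(x,t)$, and integrable along every curve that an undamped wave can follow. These bounds are proved together with the bound on the total strength. No $L^1$ estimate of $U$ and no asymptotic profile is used, and this is why the mass plays no role.

Several tools are adapted from earlier work. The scheme combines front tracking \cite{Bressan} with operator splitting \cite{DH,AG}. The treatment of high frequencies is a dual form of Dafermos' redistribution \cite{D06}. At low frequencies we keep the variable transport term inside each frequency block, as in Danchin \cite{Danchin}, and we use the transversality weight of Bianchini and Bressan \cite{BB}.

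The plan is as follows. Section 2 describes the structure of the waves. In Section 3 we build approximate solutions and derive their $L^2$ estimates and wave balances. Section 4 bounds the total variation and proves the results above.

\section{Basic setup}

All states lie in a small neighborhood of the origin. The letters $C$ and $c$ denote positive constants that depend only on the system. At a state $U$, orthogonality refers to $\langle X,X'\rangle=X^tD^2\eta(U)X'$. The matrix $DF$ is symmetric for this product, so $\R^n$ is the orthogonal sum of the $E_j$.

\begin{lemma}\label{l:str}
Let $U\in\cE$, and let $\cT=\ker DG(U)$ be the tangent space of $\cE$. Then $\cT^\perp=\{0\}\times\R^{n-k}$ is the range of $DG(U)$, and
\begin{equation}\label{coer}
\langle X,DG(U)X\rangle\ge c|DG(U)X|^2,\qquad X\in\R^n.
\end{equation}
\end{lemma}

\begin{proof}
The function $D\eta\,G=\eta_Wg$ attains its minimum on $\cE$. So $\eta_Wg_W=0$, and hence $\eta_W=0$, on $\cE$. Differentiating along $\cE$ shows that $\cT$ is orthogonal to $\{0\}\times\R^{n-k}$, which is the range of $DG$ by (H1). Expanding $\eta_Wg\ge c|g|^2$ to second order at $U$ gives \eqref{coer}.
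\end{proof}

On $\cE$ we set
\[
N=\bigoplus_jN_j,\qquad D_j=E_j\cap N_j^\perp,\qquad S=\cT\cap N^\perp .
\]
Then $N^\perp=\bigoplus_jD_j=S\oplus\cT^\perp$. The orthogonal projection onto $\cT$ preserves the $V$-component. Therefore $A^*$ is the compression of $DF(0)$ to $\cT$. It is symmetric and equals $\lambda_j(0)$ on $N_j(0)$. We call $\lambda_j(0)$ an \emph{undamped speed} if $N_j\neq\{0\}$. Hypothesis (H5) says that
\begin{equation}\label{nonres}
\text{the eigenvalues of $A^*$ on $S$ are simple, and none is an undamped speed.}
\end{equation}

\begin{lemma}\label{l:frame}
Each $E_j$ has a basis of smooth commuting vector fields, orthonormal at $U=0$, such that on $\cE$ the first $\dim N_j$ of them span $N_j$ and the others span $D_j$.
\end{lemma}

\begin{proof}
For a simple eigenvalue this follows from (H4). For a multiple eigenvalue of constant multiplicity, Boillat's theorem \cite[Section 3.3]{Serre} states that $E_j$ is integrable and that $\lambda_j$ is constant on its leaves. On $\cE$, the differential $DV$ is injective on $N_j$, and $Dg$ is injective on $D_j$. Choose constant matrices $M_1$, $M_3$ such that $M_1DV$ and $M_3Dg$ map $N_j(0)$ and $D_j(0)$ isometrically onto Euclidean spaces. Then choose a smooth $M_2(V)$ such that $M_1DV+M_2(V)Dg$ vanishes on $D_j(U_e(V))$. The functions
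\[
\big(M_1V+M_2(V)g,\ M_3g\big)
\]
are coordinates on each leaf. On $\cE$ the differential of the first block vanishes on $D_j$, and that of the second on $N_j$. So the coordinate vector fields have the required properties.
\end{proof}

Let $R(U)$ be the matrix with these columns, a genuinely nonlinear field being oriented so that $\lambda_j$ increases along it. We split a coordinate vector $\sigma\in\R^n$ into its undamped and damped components, $\sigma=(\sigma^u,\sigma^d)$. On $\cE$ the matrix $DG$ vanishes on $N$ and has its range in $N^\perp$. Hence
\begin{equation}\label{B}
(R^{-1}DG\,R)(U_e(V))\,\sigma=(0,B(V)\sigma^d),\qquad (Dg\,R)(0)\,\sigma=\Gamma\sigma^d,
\end{equation}
for a smooth matrix $B(V)$ and a constant matrix $\Gamma$. Let $\Lambda(V)$ be the diagonal matrix that multiplies the damped components of the $j$-th family by $\lambda_j(U_e(V))$. We write $B_0=B(0)$ and $\Lambda_0=\Lambda(0)$, and $B_{ji}$ for the blocks of $B_0$ with respect to the families.

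An \emph{elementary wave} of the $j$-th family has a strength $\sigma$ with components in that family only. For a contact discontinuity or a rarefaction, the right state $U^+$ is the image of the left state $U^-$ under the time-one flow of $R(U)\sigma$. For a shock ($\sigma<0$ in a genuinely nonlinear family), $U^+$ lies on the Lax shock curve, parametrized to have second order contact with this flow. Any two nearby states are joined by one wave of each family, in increasing order. The resulting strength vector $\Omega(U^-,U^+)$ is a $C^2$ function.

Two waves \emph{approach} if the left one belongs to a faster family, or if they belong to the same family and one of them is a shock. For any sequence of waves $\sigma_1,\dots,\sigma_l$ of small total strength leading from $U^-$ to $U^+$, Glimm's estimate \cite{Glimm} reads
\begin{equation}\label{glimm}
\Omega(U^-,U^+)=\sum_i\sigma_i+O(1)\sum_{\text{approaching}}|\sigma_i||\sigma_{i'}|.
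\end{equation}
Its proof uses only the $C^2$ regularity and the exact additivity of waves that do not approach. It therefore covers multiple eigenvalues, because our vector fields commute.

The next lemma is the place where (H4) enters the nonlinear analysis. To a wave we attach the remainder
\begin{equation}\label{rem}
\cR=|\sigma|\big(|g(U^-)|+|\sigma^d|\big)+|\sigma|^3\,\mathbf 1_{\text{shock}}.
\end{equation}

\begin{lemma}\label{l:wave}
For an elementary wave, a damped variable $\phi$ and small $\tau>0$,
\begin{gather}
\phi(U^+)-\phi(U^-)=(D\phi\,R)(U_e(V^-))\,\sigma+O(\cR)=O(|\sigma^d|+\cR),\label{jump}\\
\Omega\big(U^--\tau G(U^-),\,U^+-\tau G(U^+)\big)=\sigma-\tau\big(0,B(V^-)\sigma^d\big)+O(\tau\cR).\label{src}
\end{gather}
The constants in \eqref{jump} may depend on $\phi$.
\end{lemma}

\begin{proof}
In \eqref{jump} we may replace a shock curve by the flow, at a cost $O(|\sigma|^3)$. The left side is then a smooth function of $(U^-,\sigma)$ that vanishes for $\sigma=0$. So replacing $U^-$ by $U_e(V^-)$ costs $O(|\sigma||g(U^-)|)$. If $U^-\in\cE$ and $\sigma^d=0$, the flow stays in $\cE$ and $\phi$ is constant along it. Hence for $U^-\in\cE$ the left side differs from its linear part by $O(|\sigma||\sigma^d|)$.

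For \eqref{src}, put $H(U,Z)=\Omega(U,U+Z)$. Then $H_U=O(|Z|)$ and $H_Z=R^{-1}(U)+O(|Z|)$. So the left side of \eqref{src} equals
\[
\sigma+O(\tau|\sigma||g(U^-)|)-\tau\big[R^{-1}(U_e(V^-))+O(|\sigma|+|g(U^-)|)\big]\big(G(U^+)-G(U^-)\big).
\]
Now apply \eqref{jump} with $\phi=G$, and \eqref{B}.
\end{proof}

The damped components thus obey, to leading order, a linear system with symbol
\[
\cA(V,\xi)=i\xi\Lambda(V)+B(V).
\]

\begin{lemma}\label{l:spec}
{\rm(i)} There is $c_0>0$ with $\zeta\cdot B_{jj}\zeta\ge2c_0|\zeta|^2$ for all $j$ and all real $\zeta$.

{\rm(ii)} For real $\xi\ne0$, the eigenvalues of $\cA(0,\xi)$ have positive real parts.

{\rm(iii)} For small $V$ and $\xi$, the matrix $\cA(V,\xi)$ has eigenvalues
\begin{equation}\label{theta}
\theta_\alpha(V,\xi)=i\xi\mu_\alpha(V)+\xi^2b_\alpha(V)+\xi^3c_\alpha(V,\xi),\qquad 1\le\alpha\le\dim S,
\end{equation}
and its other eigenvalues have real parts at least $c$. The coefficients are smooth, $\mu_\alpha$ and $b_\alpha$ are real, $b_\alpha\ge c$, and the $\mu_\alpha(0)$ are the eigenvalues in \eqref{nonres}. There are smooth left and right eigenvectors $l_\alpha(V,\xi)$, $r_\alpha(V,\xi)$ such that $\sum r_\alpha l_\alpha$ is the spectral projection for the group \eqref{theta}. Moreover, $\Gamma\Lambda_0r_\alpha(0,0)\neq0$.
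\end{lemma}

\begin{proof}
At the origin our coordinates identify $N^\perp$ isometrically with a Euclidean space. By Lemma \ref{l:str}, $\ker B_0=\ker\Gamma=S$, the range of $B_0$ is $S^\perp$, and $\operatorname{Re}(\bar\zeta\cdot B_0\zeta)\ge c|B_0\zeta|^2$. No eigenvector of $\Lambda_0$ lies in $S$, since $D_j\cap\cT=\{0\}$. This gives (i). It also gives (ii), because an eigenvector of $\cA(0,\xi)$ whose eigenvalue has nonpositive real part must lie in $\ker B_0$.

For every small $V$, zero is a semisimple eigenvalue of $B(V)$ of multiplicity $\dim S$, and the other eigenvalues have positive real parts. We use the reduction process of \cite[Chapter II]{Kato}. Let $\Pi(V,s)$ be the spectral projection of $B+s\Lambda$ for the eigenvalues near zero. Then $s^{-1}(B+s\Lambda)\Pi$ is smooth in $V$, holomorphic in $s$ and real for real $s$. At $(V,s)=(0,0)$ its restriction to $S$ is $A^*$. By \eqref{nonres}, its eigenvalues and eigenvectors on the range of $\Pi$ are smooth, and can be taken real for real $s$. Setting $s=i\xi$ gives \eqref{theta}.

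Let $r=r_\alpha(0,0)\in S$ have unit length. Then $(\Lambda_0-\mu_\alpha(0))r$ is a nonzero vector of $S^\perp$, say $B_0\zeta$. In particular $\Lambda_0r\notin\ker\Gamma$. The first order terms of the eigenvalue equation show that the $s$-derivative of the eigenvector is $-\zeta$ modulo $S$. Multiplying the second order terms by $r$ then gives $b_\alpha(0)=\zeta\cdot B_0\zeta>0$.
\end{proof}

\section{Approximate solutions and $L^2$ estimates}

Until Section \ref{s:proof} we fix a positive integer $T$ and compactly supported data with $TV\,U_0+\|U_0\|_{L^2}\le\delta$, where $\delta>0$. Let $1/h$ be a large integer, and set
\[
\tau=h^2,\qquad t_m=m\tau .
\]
The constants $C$ and $c$ do not depend on $T$, $U_0$ or $h$. We write $o(1)$ for a quantity that tends to zero as $h\to0$ with $T$, $U_0$ and $\delta$ fixed.

The approximate solution, denoted simply by $U$, is piecewise constant and right continuous in $t$. Its jumps are called fronts. A \emph{physical front} is an elementary wave. It travels with the Rankine--Hugoniot speed, or with speed $\lambda_j(U^+)$ if it is a rarefaction. A \emph{nonphysical front} has strength $|U^+-U^-|$ and a fixed speed $\hat\lambda>\max|\lambda_j|$. There are three kinds of events.

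\emph{Collisions.} We always use the simplified Riemann solver of \cite[Chapter 7]{Bressan}. Physical fronts $\sigma$, $\sigma'$ of different families cross and keep their strengths. Fronts of the same family merge into one of strength $\sigma+\sigma'$, which is kept until the next sampling even if its strength is zero. In both cases the mismatch is carried off by a nonphysical front of strength $O(|\sigma||\sigma'|)$. When a nonphysical front crosses a physical front $\sigma$, the latter keeps its strength, and the strength of the former is multiplied by $1+O(|\sigma|)$.

\emph{Source steps.} At each $t_m$, $m\ge1$, we replace $U$ by $U-\tau G(U)$ and resolve every jump into its elementary waves. Rarefactions issuing from a nonphysical front are split into fronts of strength at most $h$. No other wave is split.

\emph{Samplings.} At $t=0$, and after the source step at each integer time, we choose a grid $x_l=x_*+lh$, $l\in\mathbb Z$, that avoids the jumps. We replace $U$ by $U(x_l)$ on $[x_l,x_{l+1})$, resolve the new jumps, and split rarefactions into fronts of strength at most $h$. The purpose of sampling is to let nearby waves of opposite signs cancel.

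After each event we perturb the physical speeds, by amounts whose absolute values add up to less than $h$. This is done so that the next collision involves only two fronts, does not occur at a time $t_m$, and, if both fronts are physical, is between approaching ones. Between two source steps no physical front is created and no pair crosses twice, so there are finitely many events. Rarefactions never merge with each other, and a source step changes a wave $\sigma$ by $O(\tau|\sigma|)$. Hence all rarefaction fronts have strength $O(h)$.

Let $I$ be the sum of $|\sigma||\sigma'|$ over all collisions of physical fronts in $(0,T]$, and over all approaching pairs that lie in one cell at a sampling in $(0,T]$. Let $I_m$ be the part due to collisions in $(t_{m-1},t_m)$. As long as the total strength is small,
\begin{equation}\label{NP}
\text{the nonphysical fronts have total strength at most $CI_m$ on $(t_{m-1},t_m)$.}
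\end{equation}

\begin{lemma}\label{l:local}
Suppose that the total strength at an integer time is at most $\delta'$, with $\delta'$ small. Then the construction continues for one more unit of time. During this time the total strength is at most $C_1\delta'$, and $I$ increases by at most $C\delta'^2$.
\end{lemma}

\begin{proof}
This is Glimm's argument. Regard the nonphysical fronts as a fastest family, and multiply their strengths by a large constant. Let $\mathcal V$ be the total strength, and $\cQ_0$ the sum of the products of strengths over approaching pairs. For a suitable $C_0$, the functional $\mathcal V+C_0\cQ_0$ does not increase at collisions or, by \eqref{glimm}, at samplings. At these events $\cQ_0$ drops by at least half the increment of $I$. At a source step, resolving the nonphysical fronts lowers the functional because of their large weight, and the other changes multiply it by at most $1+C\tau$. This gives the first bound. By \eqref{NP}, the source steps add in all at most $C\delta'^2+C\delta'\Delta I$ to $\cQ_0$, where $\Delta I$ is the increment of $I$. This gives the second.
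\end{proof}

Write $\dirac$ for a Dirac mass. Summing over the physical fronts at time $t$, we define
\[
y=\sum\sigma^d\dirac_{x},\qquad |y|=\sum|\sigma^d|\dirac_x,\qquad z=\sum|\sigma^u|\dirac_x,
\]
where $x$ is the position of the front. The parts due to the $j$-th family are $y_j$ and $z_j$. Let $w$ be $|y|+z$ plus the corresponding measure for the nonphysical fronts, and let $\Sigma(t)$ be the sum of the cubes of the shock strengths and of the strengths of the nonphysical fronts (the latter to the first power). We abbreviate $g(U(x,t))$ to $g(x,t)$. All of these are extended by zero to $t<0$. With $*$ denoting convolution in $x$, set
\[
\kappa(x)=e^{-|x|/L},\quad L=\frac{\hat\lambda+1}{c_0},\qquad Y=\kappa*|y|,\quad M=\kappa*w,\quad\gamma=\kappa*|g|,
\]
and
\begin{equation}\label{Kdef}
K=\sup_{\bar x\in\R}\int_0^T\!\!\int(Y+\gamma)(x,t)\,M(x+\bar x,t)\,dx\,dt .
\end{equation}
Since $\kappa\le C\kappa*\kappa$, for every $\bar x$ we have
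\begin{equation}\label{Kuse}
\int_0^T\!\!\int(Y+\gamma)\,dw\,dt+\int_0^T\!\!\int M(\cdot+\bar x,t)\,d|y|\,dt\le CK .
\end{equation}

We write $\|\cdot\|$ for the total mass of a measure. From now on we assume that $U$ is defined on $[0,T]$ and that
\begin{equation}\label{ansatz}
\sup_{0\le t\le T}\|w(t)\|\le\ve,\qquad I+K\le2\delta .
\end{equation}
Here $\ve$ is a small constant depending only on the system, $\delta$ is small compared with $\ve$, and $h$ is small depending on $T$, $U_0$ and $\delta$. The constants $C$ do not depend on $\ve$. The ansatz \eqref{ansatz} is justified in Section \ref{s:proof}.

\begin{lemma}\label{l:ent}
We have
\begin{equation}\label{ent}
\sup_{t\le T}\|U(t)\|_{L^2}^2+\int_0^T\big(\|g(t)\|_{L^2}^2+\Sigma(t)\big)dt+\tau\sum_m\|g(t_m-)\|_{L^2}^2\le C\delta^2 .
\end{equation}
\end{lemma}

\begin{proof}
Between events, $\frac d{dt}\int\eta\,dx$ is the sum over all fronts of $\psi(U^+)-\psi(U^-)-\dot x(\eta(U^+)-\eta(U^-))$. With unperturbed speeds this term is at most $-c|\sigma|^3$ for a shock, zero for a contact discontinuity, and $O(\sigma^2)=O(h|\sigma|)$ for a rarefaction. The perturbations of the speeds contribute $o(1)$ to the time integral, and by \eqref{NP} so do the nonphysical fronts. A sampling changes $\int\eta\,dx$ by $O(h)$. By (H2), a source step lowers it by at least $c\tau\|g(t_m-)\|_{L^2}^2$. Finally, $\|g(t)\|^2_{L^2}$ varies by $O(\tau)$ on $(t_{m-1},t_m)$. Adding these contributions gives \eqref{ent}.
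\end{proof}

We collect the errors in an atomic measure $\cI$ on $\R\times(0,T]$. At a source step it has mass $\tau\cR$ at each physical front, and mass equal to the strength at each nonphysical front. At a sampling its mass at $x_{l+1}$ is the sum of $|\sigma||\sigma'|$ over the approaching pairs in $(x_l,x_{l+1})$. By \eqref{src} and \eqref{glimm}, the physical strengths evolve by the following rules.
\begin{itemize}
\item[(R1)] They are constant between events. At a collision they are unchanged, or two of them are added.
\item[(R2)] At a source step a physical front $\sigma$ is replaced by waves with strength vector $\sigma-\tau(0,B(V^-)\sigma^d)+O(\cI)$. A nonphysical front is replaced by waves of strength $O(\cI)$.
\item[(R3)] At a sampling the fronts in a cell are replaced by waves at its right end, with strength vector $\sum\sigma+O(\cI)$.
\end{itemize}

\begin{lemma}\label{l:err}
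We have
\begin{equation}\label{gsup}
\sup_{|x'-x|<1}|g(x',t)|\le C(Y+\gamma)(x,t)+C\Sigma(t),
\end{equation}
\begin{equation}\label{err}
\int_0^T\sum_{\rm fronts}\cR\,dt+\|\cI\|\le C\delta .
\end{equation}
Moreover, \eqref{Kuse} remains true, up to $o(1)$, if $\int_0^Tdt$ is replaced by $\tau\sum_m$ and the integrands are evaluated at $t_m-$.
\end{lemma}

\begin{proof}
The supremum in \eqref{gsup} is at most the mean of $|g|$ plus the variation of $g$ on the interval. By \eqref{jump} the variation is at most $C(Y+\ve\sup|g|+\Sigma)$, and \eqref{gsup} follows. Consequently
\[
\sum_{\rm fronts}\cR\le C\int(Y+\gamma)\,dw+C\Sigma .
\]
The time integral of the right side is at most $C(K+\delta^2)$.

Let $t_{m-1}<t<t_m$. Between $t$ and $t_m$ the fronts move by at most $\hat\lambda\tau$, and merging does not increase the sum of the absolute strengths. So $Y$ and $\kappa*z$ at time $t_m-$ are at most $C$ times their values at $t$. Also $\gamma(x,t_m-)\le\gamma(x,t)+C\tau$ and $\Sigma(t_m-)\le\Sigma(t)+CI_m$. Together with \eqref{NP}, this proves the last assertion. It also shows that the masses $\tau\cR$ add up to at most $C(K+\delta^2)$. The rest of $\cI$ has mass at most $CI$.
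\end{proof}

We now put the rules into differential form. Let $\bar V$ be the convolution of $V$ with a fixed smooth mollifier supported in $[-1,1]$. It is not affected by source steps, and it jumps by $O(h)$ at samplings. Apart from these jumps,
\begin{equation}\label{Vbar}
|\bar V|\le C\ve,\qquad |V-\bar V|+|\bar V_t|+|\bar V_x|+|\bar V_{xx}|\le CM .
\end{equation}
Below, $\fm$ stands for any measure on $\R\times[0,T]$ with $\|\fm\|\le C\delta$. It may change from one occurrence to the next.

\begin{lemma}\label{l:eq}
There are measures $\tilde y(t)=y(t)+O(\tau)|y|(t)$ such that, in the sense of distributions for $t\le T$,
\begin{gather}
\tilde y_t+(\Lambda(\bar V)\tilde y)_x+B(\bar V)\tilde y=\fm+\fm_x,\label{yeq}\\
\tilde y_t+\Lambda_0\tilde y_x+B_0\tilde y=\fm+\fm_x+O(\ve)|y|+\big(O(\ve)|y|\big)_x,\label{yeq0}\\
g_t+\Gamma\Lambda_0y+\tau\sum_m\big(g_W(0)+O(\ve)\big)g(t_m-)\,\dirac_{t=t_m}=g(\cdot,0)\,\dirac_{t=0}+\fm+O(\ve)|y|.\label{geq}
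\end{gather}
\end{lemma}

\begin{proof}
A $j$-front has speed $\lambda_j(U_e(\bar V))+O(M+|g(U^-)|+h)$, and $B(V^-)=B(\bar V)+O(M)$. Moving an atom $\sigma^d$ by at most $h$ adds the derivative of a measure of mass at most $h|\sigma^d|$. Hence (R1)--(R3), \eqref{Kuse} and Lemma \ref{l:err} give
\[
y_t+(\Lambda(\bar V)y)_x+\tau\sum_m(B(\bar V)y)(t_m-)\,\dirac_{t=t_m}=\fm+\fm_x ,
\]
with the initial waves included in $\fm$. Define $\tilde y=y-(t-t_m)B(\bar V)y$ on $[t_m,t_{m+1})$. The jumps of the correction cancel the sum, and differentiating $t-t_m$ produces $B(\bar V)y$. The remaining new terms are measures of mass $O(\tau T)$, or $x$-derivatives of such measures. This proves \eqref{yeq}, and \eqref{yeq0} follows.

A physical front contributes $-\dot x\,(g(U^+)-g(U^-))\dirac_x$ to $g_t$. By \eqref{jump} and \eqref{B}, the coefficient is $-\Gamma\Lambda_0\sigma^d+O(\ve|\sigma^d|+\cR)$. The source steps give the sum in \eqref{geq}. Nonphysical fronts and samplings contribute a measure of mass $o(1)$.
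\end{proof}

\section{Bounds on the total variation}

By \eqref{nonres} we can fix $\beta>0$ such that the $\mu_\alpha(0)$ are at distance at least $4\beta$ from each other and from the undamped speeds. A Lipschitz curve $X(t)$ is an \emph{undamped $j$-curve} if $N_j\ne\{0\}$ and $|\dot X-\lambda_j(0)|\le\beta$. For a function $f$ on $\R\times[0,T]$, let $\|f\|_1$ and $\|f\|_2$ be its $L^1$ and $L^2$ norms on this strip, and let
\[
\|f\|_\tr=\sup_X\int_0^T|f(X(t),t)|\,dt .
\]
The supremum is over all undamped curves, and is zero if there are none. For a time-dependent measure or function $\nu$ we define
\begin{equation}\label{norm}
[\nu]=\sup_{t\le T}\|\kappa*|\nu|(t)\|_{L^1}+\|\kappa*|\nu|\|_2+\|\kappa*|\nu|\|_\tr .
\end{equation}
The quantity $[y]$ is finite by \eqref{ansatz}. Our main task is to prove $[y]\le C\delta$.

The three norms in \eqref{norm} are invariant under translations in $x$, and do not increase under delays in $t$. Hence $[f*\nu]\le\|f\|_{L^1}[\nu]$. Likewise, let $\star$ denote convolution in $(x,t)$, and suppose that $\mathcal G(\cdot,t)$ vanishes for $t<0$ and has mass at most $Ce^{-ct}$ for $t\geq0$. Then Minkowski's inequality gives
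\begin{equation}\label{conv}
[\mathcal G\star\nu]\le C[\nu],\qquad[\mathcal G\star\fm]\le C\delta .
\end{equation}
We also use the weight $\mathsf k(x)=(1+|x|)^{-3}$. Since $\mathsf k\le C\,\mathsf k*\kappa$,
\begin{equation}\label{L2k}
\|\mathsf k*|\nu|\|_2\le C[\nu].
\end{equation}

\subsection{Damping of high frequencies}

The matrix $B_0$ need not be diagonally dominant. However, its off-diagonal blocks couple waves of different speeds, and so they act only through local averages.

\begin{lemma}\label{l:high}
There is a mollifier $\rho\in C_c^\infty(\R)$, depending only on the system, such that
\begin{equation}\label{high}
[y]\le C[\rho*y]+C\delta .
\end{equation}
\end{lemma}

\begin{proof}
Fix $\bar x\in\R$ and two consecutive integer times, which we relabel $0$ and $1$. Put
\[
\bar\kappa=\kappa(\cdot-\bar x),\qquad \iota=\int_{\R\times(0,1]}\bar\kappa\,d\cI,\qquad Y^*=Y(\bar x,0)+\iota .
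\]
By (R1)--(R3) and Gronwall's inequality,
\begin{equation}\label{crude}
Y(\bar x,t)\le CY(\bar x,0)+C\int_{\R\times(0,t]}\bar\kappa\,d\cI\le CY^*,\qquad0\le t\le1.
\end{equation}
Let $\rho$ be an even nonnegative mollifier supported in $[-\ell,\ell]$, with $\ell\le1$. We shall prove
\begin{equation}\label{contr}
Y(\bar x,1)\le(e^{-c_0}+C\ell+C\ve)Y(\bar x,0)+C\iota+C\int_0^1(\kappa*|\rho*y|)(\bar x,t)\,dt+o(1)\kappa(\bar x),
\end{equation}
where $C$ does not depend on $\ell$, and $o(1)$ does not depend on $\bar x$.

\emph{Step 1: a test function carried by the $j$-fronts.} Fix a family $j$. Let $\lambda^\sharp(\cdot,t)$ be the piecewise linear interpolation of the speeds of the $j$-fronts, extended by constants beyond the extreme ones. If there are no $j$-fronts, let $\lambda^\sharp=\lambda_j(0)$. Up to its perturbation, the speed of a $j$-front is $\lambda_j(U^-)+O(|\sigma|)$. Hence
\begin{equation}\label{speed}
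|\lambda^\sharp-\lambda_j(0)|+TV\,\lambda^\sharp(\cdot,t)\le C\ve .
\end{equation}

Let $x_l$ be the grid used at time $1$, and let $X_l(t)$ be the backward integral curve of $\lambda^\sharp$ with $X_l(1)=x_l$. Between events, $X_l$ keeps its relative position between the neighboring $j$-fronts. Going backward, the gap between two $j$-fronts can close only at the center of a split rarefaction. For $t>0$ such a center is the end point of a nonphysical front, and no physical front arrives there. Moreover, every $j$-front has a forward continuation up to time $1$. It follows that the $X_l$ are well defined and weakly ordered, and that for $t>0$ they meet no $j$-front except at those centers.

Let $\zeta_l$ be the unit vector in the direction of $y_j((x_l,x_{l+1}))$ just before the sampling at time $1$, with $\zeta_l=0$ if this vector vanishes. Define
\[
\varphi(x,t)=\varphi_l(t)=\bar\kappa(x_{l+1})\,e^{-(1-t)B_{jj}^t}\,\zeta_l\qquad\text{for }X_l(t)<x<X_{l+1}(t),
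\]
where $B_{jj}^t$ is the transpose. On this interval $|x-x_{l+1}|\le\hat\lambda+h$. So Lemma \ref{l:spec}(i) and the choice of $L$ give
\begin{equation}\label{phibd}
|\varphi|\le C\bar\kappa,\qquad|\varphi(\cdot,0+)|\le e^{-c_0}\bar\kappa .
\end{equation}

\emph{Step 2: the balance of the $j$-waves.} Consider $\int\varphi\cdot dy_j$. It is continuous at collisions, and between events its derivative is $\int\varphi\cdot B_{jj}\,dy_j$. By (R2), at $t_m$ it jumps by
\[
-\tau\sum_i\int\varphi\cdot B_{ji}\,dy_i(t_m-),
\]
up to errors whose sum over $m$ is $O(\ve Y^*+\iota)$.

We compare these Riemann sums with the integrals
\[
\mathcal J_i=\int_0^1\!\!\int\varphi\cdot B_{ji}\,dy_i\,dt .
\]
On $(t_{m-1},t_m)$ the inner integral has derivative $O(Y^*)$. It jumps only when $i\ne j$ and an $i$-front crosses some $X_l$. Such crossings always occur in the same direction. So the total strength crossing one curve is bounded by the initial strength plus the strength produced, that is, by $C\ve$. The fronts lie in a bounded set independent of $h$, and therefore only $O(1/h)$ curves matter. The difference between sum and integral is thus $O(\tau/h)\kappa(\bar x)$, with a constant depending on $T$ and $U_0$. Since $\tau=h^2$, it is $o(1)\kappa(\bar x)$.

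The terms with $i=j$ now cancel. By (R3), the choice of $\zeta_l$ and \eqref{phibd}, after the sampling we have
\begin{equation}\label{bal}
\int\bar\kappa\,d|y_j|(1)\le e^{-c_0}\int\bar\kappa\,d|y_j|(0)+\sum_{i\ne j}|\mathcal J_i|+C(\ve Y^*+\iota)+o(1)\kappa(\bar x).
\end{equation}

\emph{Step 3: the off-diagonal terms.} Let $\Theta(x)=\mathbf 1_{x>0}-\int_{-\infty}^x\rho$. This function is supported in $[-\ell,\ell]$, and $|\Theta|\le1$, $TV\,\Theta\le2$. The Lipschitz function $\Phi=\Theta*\varphi$ satisfies
\[
|\Phi|\le C\ell\bar\kappa,\qquad\Phi_x=\varphi-\rho*\varphi,
\]
\[
\Phi_t+\lambda_j(0)\Phi_x=B_{jj}^t\Phi+\sum_l\varphi_l(t)\Big[\big(\lambda^\sharp(X,t)-\lambda_j(0)\big)\Theta(x-X)\Big]_{X=X_l(t)}^{X=X_{l+1}(t)} .
\]
The function of $X$ in brackets has total variation at most $C\ve$, by \eqref{speed}. Since the $X_l$ are ordered, the sum is $O(\ve)\bar\kappa(x)$. An $i$-front with $i\ne j$ is transversal to the $X_l$, so along it
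\[
\frac{d\Phi}{dt}=\big(\lambda_i(0)-\lambda_j(0)\big)(\varphi-\rho*\varphi)+O(\ell+\ve)\bar\kappa
\]
for almost every $t$. By \eqref{crude} and (R2), the quantity $\int\Phi\cdot B_{ji}\,dy_i$ is $O(\ell Y^*)$, and so is the sum of its jumps. Integrating its derivative over $(0,1)$, we obtain
\[
\Big|\int_0^1\!\!\int(\varphi-\rho*\varphi)\cdot B_{ji}\,dy_i\,dt\Big|\le C(\ell+\ve)Y^* .
\]
Moving the convolution onto $y_i$ gives
\[
|\mathcal J_i|\le C\int_0^1(\kappa*|\rho*y|)(\bar x,t)\,dt+C(\ell+\ve)Y^* .
\]
We insert this into \eqref{bal} and sum over $j$ to get \eqref{contr}.

\emph{Step 4: iteration.} Fix $\ell$, and take $\ve$ small, so that $e^{-c_0}+C\ell+C\ve\le e^{-c_0/2}$. We return to the original time variable. Iterating \eqref{contr} and using \eqref{crude} yields
\[
Y\le C\kappa*\Big(\mathcal G\star\big(|\rho*y|+\cI+|y|(0)\,\dirac_{t=0}\big)\Big)+o(1)\kappa,
\]
where $\mathcal G=e^{-c_0t/2}\,\mathbf 1_{t\ge0}\,\dirac_{x=0}$. Now \eqref{high} follows from \eqref{conv}.
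\end{proof}

\subsection{Diffusion waves}

Let $\chi(\xi)=\chi_1(\xi/\xi_0)$, where $\chi_1\in C_c^\infty(-2,2)$ equals $1$ on $[-1,1]$. The small number $\xi_0$ depends only on the system, and is fixed in the proofs of Lemmas \ref{l:L1} and \ref{l:L2}, before $\ve$. Constants written $C_*$ or $c_*$ do not depend on $\xi_0$.

For a smooth symbol $a(V,\xi)$ with compact support in $\xi$, let $\check a$ be its inverse Fourier transform in $\xi$, and put
\[
\Op(a)\nu(x,t)=\int\check a\big(\bar V(x,t),x-x'\big)\,d\nu(x').
\]
If $a$ does not depend on $V$, we write $a(D)$. The amplitudes of the diffusion waves, with variable and with frozen coefficients, are
\[
p_\alpha=\Op(\chi l_\alpha)\tilde y,\qquad p^0_\alpha=\chi(D)l_\alpha(0,D)\tilde y .
\]
They are smooth and rapidly decreasing in $x$, and piecewise Lipschitz in $t$. They satisfy
\begin{equation}\label{pp0}
|p_\alpha|\le C\,\mathsf k*|y|,\qquad|p_\alpha-p_\alpha^0|\le C\ve\,\mathsf k*|y| .
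\end{equation}

\begin{lemma}\label{l:red}
We have
\begin{equation}\label{red}
[y]\le C\sum_\alpha[p_\alpha]+C\delta,
\end{equation}
\begin{equation}\label{fast2}
\Big\|\chi(D)y-\sum_\alpha r_\alpha(0,D)p^0_\alpha\Big\|_2\le C(\delta+\ve[y]).
\end{equation}
\end{lemma}

\begin{proof}
For $A\ge1$, let $a(\xi)=\chi(\xi/A)-\chi(\xi)\sum r_\alpha l_\alpha(0,\xi)$. This matrix commutes with $\cA(0,\xi)$. For $|\xi|\le\xi_0$ it is the spectral projection complementary to \eqref{theta}. By Lemma \ref{l:spec}(ii) and (iii), the compactly supported symbol $a(\xi)e^{-t\cA(0,\xi)}$ and its $\xi$-derivatives decay exponentially in $t$. Hence \eqref{conv} applies to its kernel and to the $x$-derivative of its kernel. Duhamel's formula for \eqref{yeq0} gives
\begin{equation}\label{fast}
\Big[\chi(D/A)y-\sum_\alpha r_\alpha(0,D)p_\alpha^0\Big]\le C_A(\delta+\ve[y]).
\end{equation}
A function $f$ with spectrum in the support of $\chi$ satisfies $|f|\le C\,\mathsf k*|f|$. So \eqref{fast} with $A=1$, together with \eqref{L2k}, gives \eqref{fast2}.

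Next, $[\rho*y]\le\|\rho-\chi(D/A)\rho\|_{L^1}[y]+[\chi(D/A)y]$. Fix $A$ so large that the first term can be absorbed in \eqref{high}. Then \eqref{fast} and \eqref{pp0} give \eqref{red} for small $\ve$.
\end{proof}

In the next lemma the coefficients cannot be frozen, because the error $O(\ve)|y|$ is not integrable in time.

\begin{lemma}\label{l:L1}
We have
\begin{equation}\label{pL1}
\sup_{t\le T}\|p_\alpha(t)\|_{L^1}+\|p_\alpha\|_\tr\le C\delta,\qquad\|p_\alpha p_{\alpha'}\|_1\le C\delta^2\quad(\alpha\ne\alpha').
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: a scalar equation.} Let $\nu$ be $|y|$ or $\mathsf k*|y|$. By \eqref{Vbar},
\[
|\bar V(x)-\bar V(x')|\le C|x-x'|\int_0^1M(x'+s(x-x'))\,ds .
\]
Since \eqref{Kuse} is uniform in the shift and $K\le2\delta$, every kernel $f(x)$ satisfies
\begin{equation}\label{comm}
\begin{split}
\|M\,(|f|*\nu)\|_1&\le C\delta\|f\|_{L^1},\\
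\int_0^T\!\!\iint|f(x-x')|\,|\bar V(x)-\bar V(x')|\,d\nu(x')\,dx\,dt&\le C\delta\|xf\|_{L^1}.
\end{split}
\end{equation}

We drop the index $\alpha$, and write $a=\chi l$, $\mu=\mu(\bar V)$, $b=b(\bar V)$. Apply $\Op(a)$ to \eqref{yeq}. The right side becomes a measure $\fm$. By \eqref{Vbar} and \eqref{comm}, each term in which a derivative falls on $\bar V$ is of type $\fm$. So is the error made by replacing $\bar V(x')$ with $\bar V(x)$ under a kernel. The jumps of $\bar V$ in time contribute $o(1)$. Since $a\cA=\theta a$, we obtain $p_t+\Op(\theta a)\tilde y=\fm$. For the same reasons, up to terms $\fm$,
\[
\Op(i\xi\mu a)\tilde y=(\mu p)_x,\qquad\Op(\xi^2ba)\tilde y=-(bp)_{xx},\qquad\Op(\xi^3c_\alpha a)\tilde y=\mathcal Pp,
\]
where $\mathcal P=\Op\big(\xi^3c_\alpha\chi(\xi/2)\big)$. Thus
\begin{equation}\label{peq}
p_t+(\mu p)_x-(bp)_{xx}=-\mathcal Pp+\fm .
\end{equation}

\emph{Step 2: the third order term is integrable.} We cut the frequencies into windows so narrow that diffusion acts on each of them as a damping. Given $0<\vartheta<\frac14$, choose $\omega\in C_c^\infty(1-\vartheta,1+\vartheta)$ and $\varsigma>1$ with $\sum_{l\in\mathbb Z}\omega(\xi/\varsigma^l)=1$ for $\xi>0$. Let $\Xi$ be the set of numbers $\pm\varsigma^l$ of modulus at most $8\xi_0$, where we take $8\xi_0\le1$.

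For $\xi_*\in\Xi$, let $f$ be the kernel of $\omega(D/\xi_*)$ and let $q=q_{\xi_*}=f*p$. By Bernstein's inequality,
\[
\|q_{xx}+\xi_*^2q\|_{L^1}\le C'\vartheta\,\xi_*^2\|q\|_{L^1}
\]
with an absolute constant $C'$. Fix $\vartheta$ so that $C'\vartheta\max b\le\frac12\min b$. By scaling,
\[
\|f\|_{L^1}+\|xf'\|_{L^1}+\|xf''\|_{L^1}\le C_*
\]
uniformly in $\xi_*$. From \eqref{peq},
\[
\begin{split}
q_t+(\mu q)_x+b\xi_*^2q={}&b(q_{xx}+\xi_*^2q)+f*(\fm-\mathcal Pp)+\mu_xq\\
&+\big\{\mu\,(f'*p)-f'*(\mu p)\big\}+\big\{f''*(bp)-b\,(f''*p)\big\}.
\end{split}
\]
By \eqref{comm} and \eqref{pp0}, the last three terms have $L^1$ norm at most $C\delta$ on the strip, uniformly in $\xi_*$. The $L^1$ estimate for this transport equation, with $q=0$ for $t<0$, gives
\begin{equation}\label{block}
\xi_*^2\|q_{\xi_*}\|_1\le C_*\|\mathcal Pp\|_1+C\delta .
\end{equation}

When $\mathcal P$ acts on $q_{\xi_*}$, its symbol may be cut off smoothly to $\frac12\le\xi/\xi_*\le2$. Its kernel is then bounded by $C_*\xi_*^4(1+|\xi_*x|)^{-2}$, uniformly in $V$. Therefore
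\[
\|\mathcal Pp\|_1\le\sum_{\xi_*\in\Xi}\|\mathcal Pq_{\xi_*}\|_1\le C_*\sum_{\xi_*\in\Xi}|\xi_*|^3\|q_{\xi_*}\|_1\le C_*\xi_0\|\mathcal Pp\|_1+C\delta .
\]
The left side is finite. Taking $C_*\xi_0\le\frac12$, we get $\|\mathcal Pp\|_1\le C\delta$.

\emph{Step 3: transversality.} The right side of \eqref{peq} is now a measure $\fm$. Since $\mu$ and $b>0$ are real,
\begin{equation}\label{kato}
|p|_t+(\mu|p|)_x-(b|p|)_{xx}\le|\fm| .
\end{equation}
Integration gives $\|p(t)\|_{L^1}\le C\delta$.

As in \cite{BB}, let $H(x)=\min(1,e^{-\beta'x})$, where $\beta'=\beta/(2\max_{\alpha,V}b_\alpha)$. If $\tilde\mu\ge\beta$ and $c\le\tilde b\le2\max b_\alpha$, then
\begin{equation}\label{weight}
\tilde\mu H'+\tilde bH''\le-c\beta'\,\dirac_0 .
\end{equation}
Let $X$ be an undamped curve. For small $\ve$, either $\mu-\dot X\ge\beta$ everywhere or $\mu-\dot X\le-\beta$ everywhere. We test \eqref{kato} with $H(x-X(t))$ in the first case and with $H(X(t)-x)$ in the second. By \eqref{weight}, $\int_0^T|p(X(t),t)|\,dt\le C\delta$.

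Finally, let $\mu_\alpha(0)>\mu_{\alpha'}(0)$, and consider
\[
\iint H(x-x')\,|p_\alpha(x,t)|\,|p_{\alpha'}(x',t)|\,dx\,dx' .
\]
By \eqref{kato} and \eqref{weight}, transport and diffusion lower this functional at a rate of at least $c\int|p_\alpha p_{\alpha'}|\,dx$. The sources add at most $C\delta^2$ to it. This proves the last bound.
\end{proof}

\begin{lemma}\label{l:L2}
We have $\sum_\alpha\|p_\alpha\|_2\le C(\delta+\ve[y])$.
\end{lemma}

\begin{proof}
Write $\delta_1=\delta+\ve[y]$. Let $\mathcal M$ be convolution in time with $e^{-t}\mathbf 1_{t\ge0}$, so that $\mathcal M\partial_t=1-\mathcal M$. We apply $\mathcal M\chi(D)$ to \eqref{geq}. The terms containing $g$ are bounded in $L^2$ by \eqref{ent} and Young's inequality. The term $\fm$ is bounded because the kernel of $\mathcal M\chi(D)$ is square integrable, and the last term is bounded by \eqref{L2k}. Hence
\begin{equation}\label{obs}
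\|\mathcal M\,\Gamma\Lambda_0\chi(D)y\|_2\le C\delta_1 .
\end{equation}
In the same way, apply $\mathcal M\chi(D)l_\alpha(0,D)$ to \eqref{yeq0}. Since $|\theta_\alpha|\le C_*\xi_0$ on the support of $\chi$, Plancherel's theorem gives
\[
\|p_\alpha^0-\mathcal Mp_\alpha^0\|_2\le C_*\xi_0\|p_\alpha^0\|_2+C\delta_1 .
\]
Also $|r_\alpha(0,\xi)-r_\alpha(0,0)|\le C_*\xi_0$ on that support. Combining these facts with \eqref{obs}, \eqref{fast2} and \eqref{pp0}, we find
\[
\Big\|\sum_\alpha\Gamma\Lambda_0r_\alpha(0,0)\,p_\alpha\Big\|_2\le C_*\xi_0\sum_\alpha\|p_\alpha\|_2+C\delta_1 .
\]
The vectors $\Gamma\Lambda_0r_\alpha(0,0)$ are nonzero, though they need not be independent. The cross terms are controlled by \eqref{pL1}, so the square of the left side is at least $c_*\sum\|p_\alpha\|_2^2-C\delta^2$. The lemma follows when $\xi_0$ is small enough.
\end{proof}

Lemmas \ref{l:L1} and \ref{l:L2} give $[p_\alpha]\le C(\delta+\ve[y])$. For small $\ve$, \eqref{red} then yields our main estimate,
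\begin{equation}\label{ybound}
[y]\le C\delta .
\end{equation}

\subsection{Undamped waves and interactions}

\begin{lemma}\label{l:close}
Under the ansatz \eqref{ansatz},
\begin{equation}\label{close}
\sup_{t\le T}\|w(t)\|\le C_2\delta,\qquad I+K\le\delta,
\end{equation}
where $C_2$ depends only on the system.
\end{lemma}

\begin{proof}
By (R1)--(R3), the mass of $z$ increases only through $\cI$. Hence $\|z(t)\|\le C\delta$. With \eqref{ybound} and \eqref{NP}, this proves the first bound.

\emph{Estimate of $\gamma$.} By \eqref{coer}, the matrix $g_W(0)$ is positive definite for the scalar product $\eta_{WW}(0)$. So each source step reduces the corresponding norm of $g(x,t)$ by a factor $1-c\tau$. From \eqref{geq} we get
\[
\gamma\le Ce^{-ct}\gamma(\cdot,0)+C\kappa*\big(\mathcal G\star(|y|+|\fm|)\big),\qquad\mathcal G=e^{-ct}\,\mathbf 1_{t\ge0}\,\dirac_{x=0}.
\]
Since $\gamma(\cdot,0)\le C\delta$, it follows from \eqref{conv} and \eqref{ybound} that $\|\gamma\|_\tr\le C\delta$. Together with \eqref{ent}, this gives
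\begin{equation}\label{Yg}
\|Y+\gamma\|_2+\|Y+\gamma\|_\tr\le C\delta .
\end{equation}

\emph{Estimate of $K$.} Let $f$ be a translate in $x$ of $\kappa*(Y+\gamma)$, so that $\|f\|_\tr\le C\delta$. For each $j$ with $N_j\ne\{0\}$, define
\[
\mathcal W_j(x,t)=\sup\int_t^Tf(X(s),s)\,ds\le C\delta,
\]
the supremum being over the undamped $j$-curves with $X(t)=x$. The $j$-fronts move along such curves. Hence $\sum_j\int\mathcal W_j\,dz_j$ decreases between events at a rate of at least $\int f\,dz$, and it does not increase at collisions. Since $\mathcal W_j(x',t)\le e^{|x-x'|/L}\mathcal W_j(x,t)$, the source steps and samplings increase it in total by at most $C\delta\|\cI\|+o(1)$. Therefore
\[
\int_0^T\!\!\int f\,dz\,dt\le C\delta^2 .
\]
This bounds the contribution of $z$ to \eqref{Kdef}. The contribution of $|y|$ is at most $\|Y+\gamma\|_2\|Y\|_2$, and that of the nonphysical fronts is $o(1)$. Thus
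\begin{equation}\label{Kbound}
K\le C\delta^2 .
\end{equation}

\emph{Estimate of $I$.} We localize Glimm's potential in its damped part:
\[
\cQ=\sum\Big\{|\sigma^u||\sigma'^u|+\kappa(x-x')\big(|\sigma^d||\sigma'|+|\sigma||\sigma'^d|\big)\Big\}.
\]
The sum is over the approaching pairs of physical fronts, located at $x$ and $x'$. Count a pair that does not approach as zero. Then the contribution of a pair is subadditive and Lipschitz in each of its two strengths. This holds also within a genuinely nonlinear family, where it is a multiple of $|\sigma||\sigma'|-\max(\sigma,0)\max(\sigma',0)$. Splitting a rarefaction does not change $\cQ$.

When $x=x'$, the term in braces is at least $|\sigma||\sigma'|$. So at a collision $\cQ$ drops by at least the increment of $I$. By (R3) the same is true at a sampling, up to $O(h)$ and to $C\ve$ times the mass of $\cI$ at that time. Between events, $\dot\cQ\le C\int Y\,dw$. At a source step the linear term in (R2) changes only damped components, so it adds at most $C\tau\int Y\,dw(t_m-)$. The other terms add at most $C\ve$ times the mass of $\cI$. Using \eqref{Kuse}, Lemma \ref{l:err} and \eqref{Kbound}, we conclude that
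\[
I\le\cQ(0)+CK+C\ve\|\cI\|+o(1)\le C\delta^2+C\ve\delta .
\]
We now fix $\ve$ so small that all the earlier requirements hold and $C\ve\le\frac12$. Then $I+K\le\delta$ for small $\delta$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

We first justify \eqref{ansatz} by induction on the integer time. After enlarging $C_2$, \eqref{close} holds for $T=0$. Suppose that it holds for some $T$. By Lemma \ref{l:local}, the approximate solution extends to $[0,T+1]$ with $\|w\|\le C\delta$, and $I$ increases by at most $C\delta^2$. So does $K$, because $Y+\gamma\le C\delta$ and $\int M\,dx\le C\delta$. If $\delta_0$ is small, \eqref{ansatz} therefore holds on $[0,T+1]$. For small $h$, Lemma \ref{l:close} then gives \eqref{close} on $[0,T+1]$. The number $\delta_0$ does not depend on $T$ or on the support of the data.

Now let $U_0\not\equiv0$ satisfy \eqref{small}. Since $U_0$ vanishes at infinity, truncating it to $[-T,T]$ increases neither its total variation nor its $L^2$ norm. For each $T$, let $U^T$ be the approximate solution on $[0,T]$ with these truncated data, where $h\le1/T$ is so small that all our estimates hold. Then $TV\,U^T(\cdot,t)+\|U^T(\cdot,t)\|_{L^2}\le C\delta$, and for every $a\ge1$,
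\[
\int_{-a}^a|U^T(x,t)-U^T(x,s)|\,dx\le Ca(|t-s|+h).
\]
By Helly's theorem, a subsequence converges in $L^1_{loc}$, for every $t\geq0$, to a function $U$. The limit is Lipschitz from $[0,\infty)$ into $L^1_{loc}$, takes the data \eqref{data}, and satisfies \eqref{main1}.

Consider the weak form of \eqref{sys} and of the entropy inequality for $U^T$, with a fixed test function. As in Lemma \ref{l:ent}, the errors due to rarefaction fronts, perturbed speeds, nonphysical fronts and samplings are $O(h)$. The source steps produce Riemann sums that converge to the integrals of $G(U)$ and of $D\eta(U)G(U)$. Hence $U$ is an admissible solution.

Let $\phi$ be a damped variable; the constants may now depend on $\phi$. Let $v_l(t)$ be the variation of $\phi(U^T(\cdot,t))$ on $(l-1,l+1)$, $l\in\mathbb Z$. By \eqref{jump} and \eqref{gsup},
\[
\mathcal D(t):=\Big(\sum_lv_l(t)^2\Big)^{1/2}\le C\big(\|(Y+\gamma)(t)\|_{L^2}+\Sigma(t)\big).
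\]
So $\mathcal D\le C\delta$, and $\int_0^T\mathcal D^2dt\le C\delta^2$ by \eqref{Yg} and \eqref{ent}. On $(l-1,l+1)$ the supremum of $|\phi|$ is at most its $L^2$ norm there plus $v_l$. By the Cauchy--Schwarz inequality,
\[
\|\phi(U^T(\cdot,t))\|_{L^\infty}^2\le TV\,|\phi(U^T(\cdot,t))|^2\le C(\delta+\mathcal D)\mathcal D\le C\delta\,\mathcal D(t).
\]
Squaring, integrating and applying Fatou's lemma gives \eqref{main2}.

By \eqref{main1} and \eqref{main2}, $\|\phi(U(\cdot,t))\|_{L^6}^6$ is integrable in $t$. By \eqref{sys} and \eqref{main1}, the difference $U(\cdot,t)-U(\cdot,s)$ is $O(|t-s|)$ in $L^1+L^2$, and it is bounded in $L^2\cap L^\infty$. So $U$ is uniformly continuous with values in $L^2$, and hence in $L^6$. It follows that $\|\phi(U(\cdot,t))\|_{L^6}\to0$. Interpolation with $L^2$ and $L^\infty$ completes the proof. \qed

\subsection{Proof of Corollary \ref{cor}}

Take $V=(v,u,e_1+q+\frac12u^2)$ and $W=q$, translated so that the given state is the origin, and $g=(q-Q(T_1))/\tau_r$. By concavity, $\partial T_1/\partial e_1$, $dT_2/dq$ and $Q'$ are positive. At equilibrium $g_W=(1+Q'\,\partial T_1/\partial e_1)/\tau_r>0$, which is (H1).

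Let $\eta$ be $-(s_1+s_2)$ minus its affine part at the given state. It is an entropy with positive definite Hessian, and
\[
D\eta\,G=\Big(\frac1{T_1}-\frac1{T_2}\Big)\frac{Q(T_2)-Q(T_1)}{\tau_r}\ge cg^2 .
\]
This is (H2). The eigenvalues of $DF$ are $\pm(-\partial p/\partial v)_{s_1}^{1/2}$, which are simple and genuinely nonlinear, and $0$, which is double. This is (H3).

The tangent space of $\cE$ is $\{dT_1=dT_2\}$. Along an acoustic eigenvector $ds_1=dq=0$ and $dv\ne0$. So $dT_2=0$, while $dT_1=-T_1(\partial p/\partial e_1)_v\,dv\ne0$. Hence $N_1=N_3=\{0\}$. The plane $E_2=\{dp=du=0\}$ contains the direction in which $q$ varies at fixed $v$, $u$, $e_1$, and this direction is not tangent to $\cE$. Hence $\dim N_2=1$ everywhere on $\cE$, and (H4) holds.

The equilibrium system is the Euler system with entropy $s(v,e)=\max_q\{s_1(v,e-q)+s_2(q)\}$, the maximum being taken near the given state. The Hessian of $s$ is negative definite, so this system is strictly hyperbolic and (H5) holds. Finally, $du$, $dp$ and $d(T_1-T_2)$ vanish on $N_2$. The corollary now follows from Theorem \ref{main}. \qed

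\end{document}
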